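\documentclass{jpsj2}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bx}{\mathbf{x}}

\title{Exact Low-Frequency Law and Threshold for Quantum Localization\\
in a Periodically Driven Random Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{%
We consider the Hamiltonian $H_0+A\sin(\omega t)V$, with $H_0$ and $V$ independent $N\times N$ matrices of the Gaussian orthogonal ensemble, started in its ground state. Three theorems are proved, all of which cover infinitely many periods. First, for every $N$, the ensemble means of the saturated excitation energy and of the excess number of relevant Floquet states are proportional to $\sqrt\omega$ as $\omega\to0$. The coefficients are obtained exactly, with the interference between all Landau-Zener passages included. Second, for large $N$ the threshold for localization in the ground level is $\omega=N^{-2/3}$. Below it, a single Floquet state follows the ground level throughout the cycle, and the system stays there forever. Above it, no state follows the ground level. Third, for $N^{-1/3}\ll\omega\le O(1)$ the period-averaged localization length grows at least as a power of $\omega N^{1/3}$. In particular, it diverges with $N$ at every fixed frequency.
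}

\kword{quantum localization, random matrix, Floquet state, Landau-Zener transition, adiabatic theorem}

\begin{document}
\sloppy
\maketitle

\section{Introduction}

A chaotic quantum system in a periodic field may stop absorbing energy although its classical counterpart keeps heating. This quantum localization was discovered in the kicked rotator \cite{Casati79}, where it is related to the Anderson localization \cite{Fishman82}. For generic complex systems the natural model is a driven random matrix. Wilkinson showed that Landau-Zener transitions in the Gaussian orthogonal ensemble (GOE) occur at a rate proportional to the power $3/2$ of the sweep velocity \cite{Wilkinson88}. With Austin, he found that interference suppresses the resulting diffusion when the sweep is periodic \cite{WA}.

Machida, Saito, and Miyashita \cite{MSS} asked how the localization of the ground state depends on the frequency $\omega$. For five samples each of dimension $N=256$, $500$, and $700$, they computed the saturated energy $E_{\rm sat}$ and the fraction $N_{\rm min}$ of Floquet states needed to cover the ground state. Their fit of $N_{\rm min}$ starts as $\omega^a$ with $a=2.3$--$3.0$ and then passes through a nearly linear part. From the latter they inferred a localization length $\omega/h$ and a hopping probability $e^{-h/\omega}$ of the Landau-Zener form. The constant $h$ and its dependence on $N$ were left undetermined.

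The survival probability in this model was studied later \cite{MM}. Basko, Skvortsov, and Kravtsov derived weak-localization corrections to the absorption rate from a nonlinear sigma model \cite{BSK}. That theory is perturbative and concerns the bulk of the spectrum. Mitchell \textit{et al.} applied Wilkinson's rate to the ground state and estimated an excitation probability proportional to $T^{-1/2}$ for one sweep of duration $T$ \cite{Mitchell}. Counting Landau-Zener crossings is also used as a criterion for localization in driven many-body systems \cite{ADH}. On the rigorous side, general adiabatic theorems control one sweep \cite{JRS,EH}. They require at best $\omega\ll g^2/\|V\|$, where $g$ is the minimal gap. With the value of $g$ found below, this reads $\omega\ll N^{-7/6}$. We know of no theorem on $E_{\rm sat}$ or $N_{\rm min}$. These are infinite-time quantities, and an arbitrarily small leak per period can change them completely through a resonance.

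Here we determine the exact low-frequency behavior of both quantities. We also prove that localization in the ground level has its threshold at $\omega=N^{-2/3}$, and that the localization length at fixed $\omega$ diverges with $N$. The exponents $1/2$ and $2/3$ can be guessed by inserting the level spacing at the spectral edge into Wilkinson's rate. Such a rate does not determine the infinite-time behavior, since independent transitions would heat the system to infinite temperature at every $\omega$ \cite{MSS}. Our proofs treat the full coherent evolution.

The model and an estimate of resonances are given in \S2. The low-frequency law is derived in \S3, and the threshold in \S4. The localization length is bounded from below in \S5. In \S6 we summarize and state what remains open.

\section{Model and Method}

Let $H_0$ and $V$ be independent real symmetric Gaussian matrices of dimension $N$, with centered entries of variance $1+\delta_{ij}$. We call $\bx=(H_0,V)$ the sample, and write $|\bx|$ for its Euclidean norm. The Hamiltonian is
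\begin{equation}
H(t)=H_0+\lambda(t)V,\qquad \lambda(t)=A\sin\omega t,
\end{equation}
with any fixed $A>0$, period $T=2\pi/\omega$, and propagator $U(t,t')$. With $\theta=\arctan\lambda$ and $\varrho=\sqrt{1+\lambda^2}$, we have
\begin{equation}
H=\varrho M(\theta),\qquad M(\theta)=H_0\cos\theta+V\sin\theta .
\end{equation}
The angle moves in $I=[-\theta_A,\theta_A]$, where $\theta_A=\arctan A$. For each $\theta$, the matrices $M(\theta)$ and $Z(\theta)=M'(\theta)$ are independent GOE matrices.

Let $E_0\le\dots\le E_{N-1}$ be the eigenvalues of $M(\theta)$, and $\varphi_k$ its real eigenvectors. We put $Z_{jk}=\langle\varphi_j|Z|\varphi_k\rangle$ and
\begin{equation}
\Delta=E_1-E_0,\qquad \Delta_{\min}=\min_{\theta\in I}\Delta(\theta),\qquad
v=\sqrt{Z_{01}^2+(Z_{11}-Z_{00})^2/4}.
\end{equation}
We also write $\varphi_0(t)$ for $\varphi_0(\theta(t))$. The eigenvalue density is proportional to $\prod_{j<k}(E_k-E_j)\exp(-\sum_jE_j^2/4)$. Given $\mathcal E=(E_1,\dots,E_{N-1})$, the gap $\Delta$ therefore has the density $xe^{f(x)}/\mathcal Z$ on $x>0$, where $\mathcal Z(\mathcal E)$ is the normalization and
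\begin{equation}
f(x)=\sum_{j\ge2}\ln\Bigl(1+\frac{x}{E_j-E_1}\Bigr)+\frac{E_1x}{2}-\frac{x^2}{4}.
\label{f}
\end{equation}
The unconditional density of $\Delta$ starts as $\kappa_Nx$, with $\kappa_N=\EE[1/\mathcal Z]$.

The Floquet operator $F=U(T,0)$ has a simple spectrum almost surely, because its discriminant is analytic in $\bx$ and does not vanish identically at $V=0$. Let $w_1\ge w_2\ge\cdots$ be the squared overlaps of $\varphi_0(t_0)$ with the eigenvectors of $U(t_0+T,t_0)$. For a fixed ratio $r\in(1/2,1)$, and with $\psi(t)=U(t,0)\varphi_0(0)$, define
\begin{align}
\mathcal N(t_0)&=\min\{m:\ w_1+\dots+w_m>r\},\\
E_{\rm sat}&=\lim_{n\to\infty}\frac1n\sum_{k<n}\langle\psi(kT)|H_0|\psi(kT)\rangle .
\end{align}
We abbreviate $\mathcal N=\mathcal N(0)$. Reference~\citen{MSS} uses $N_{\rm min}=\mathcal N/N$, with $r=0.99$ and $A=0.5$.

We control resonances by rescaling the sample, $\bx\to s\bx$. The Gaussian density in dimension $d=N(N+1)$ decreases along rays. Hence $\EE\Psi(\bx)\le s^d\,\EE\Psi(s\bx)$ for $\Psi\ge0$ and $s\ge1$. Averaging over $1\le s\le1+1/d$ gives
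\begin{equation}
\EE\Psi(\bx)\le e\,d\;\EE\int_1^2\Psi(s\bx)\,\dd s .
\label{scale}
\end{equation}
The ground level has the lowest mean energy, so all other quasienergies move monotonically relative to it as $s$ varies. This allows an averaging argument in the spirit of Wegner's \cite{Wegner}.

\medskip\noindent
\textbf{Lemma 1.} \textit{Let $\tilde H_s(t)$, $1\le s\le2$, be $T$-periodic Hamiltonians with Floquet operators $\tilde F_s$, and let $\psi_s(t)$ be a normalized Floquet solution, all analytic in $s$. Suppose that every normalized solution $u(t)$ orthogonal to $\psi_s(t)$ satisfies}
\begin{equation}
0<a\le\int_0^T\bigl(\langle u|\partial_s\tilde H_s|u\rangle-\langle\psi_s|\partial_s\tilde H_s|\psi_s\rangle\bigr)\dd t\le b .
\end{equation}
\textit{Let $F_s$ be unitary with $\|F_s-\tilde F_s\|\le\ell$, and let $1-q_s$ be the largest squared overlap of $\psi_s(0)$ with a unit eigenvector of $F_s$. Then}
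\begin{equation}
\int_1^2q_s\,\dd s\le CN\ell\,(1+b)/a .
\end{equation}

\noindent\textit{Proof.}
Let $z_s$ be the eigenvalue of $\tilde F_s$ belonging to $\psi_s(0)$, and $\beta_s$ its distance from the other $N-1$ eigenvalues. By the Hellmann-Feynman formula, each relative eigenphase is monotone with speed in $[a,b]$. It approaches at most $C(1+b)$ multiples of $2\pi$. Thus $\{s:\beta_s<\beta\}$ has measure at most $CN(1+b)\beta/a$.

If $\beta_s>2\ell$, then $\|(F_s-z_s)u\|>\beta_s/2$ for all unit vectors $u\perp\psi_s(0)$. So $F_s$ has at most one eigenvalue within $\beta_s/2$ of $z_s$. Since $\|(F_s-z_s)\psi_s(0)\|\le\ell$, we get $q_s\le\min(1,4\ell^2/\beta_s^2)$. Integration over $s$ completes the proof. \hfill Q.E.D.

\section{$E_{\rm sat}$ and $\mathcal N$ as Functions of Small $\omega$}

\subsection{Exact result}

In this section $N\ge2$ is fixed, and constants may depend on it. For real $y$ and independent uniform angles $\xi$ and $\zeta$, put
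\begin{equation}
p=e^{-\pi y^2},\qquad u=4p(1-p)\sin^2\xi,\qquad
\Xi=\frac{u}{u+(1-u)\sin^2\zeta}.
\label{Xi}
\end{equation}
We define two constants independent of $N$ and $A$, and a density on $I$:
\begin{align}
c_E&=\frac2\pi\int_{-\infty}^\infty\sqrt{p(1-p)}\,\dd y,\qquad
c_r=\int_{-\infty}^\infty\PP\bigl(\Xi\ge4r(1-r)\bigr)\dd y,\\
\mu(\theta)&=\frac{2^{7/4}\,\Gamma(7/4)}{\pi}\,\kappa_N\,(A^2-\tan^2\theta)^{1/4}\cos^{3/2}\theta .
\end{align}
Let $M^\circ$ be a GOE matrix conditioned on $\Delta\to0$, and $Z$ an independent GOE matrix. Let $\nu$ be their joint law, weighted by $v^{3/2}$ and normalized. Finally, let $\bar\Delta(\theta)$ be the $\nu$-mean of the lowest gap of $M^\circ\cos\theta-Z\sin\theta$.

\medskip\noindent
\textbf{Theorem 1.} \textit{As $\omega\to0$,}
\begin{align}
\EE[E_{\rm sat}-E_0(0)]&=c_E\sqrt\omega\int_I\mu(\theta)\bar\Delta(\theta)\,\dd\theta+o(\sqrt\omega),\label{lawE}\\
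\EE[\mathcal N]-1&=c_r\sqrt\omega\int_I\mu(\theta)\,\dd\theta+o(\sqrt\omega),\label{lawN}
\end{align}
\textit{and $\PP(\mathcal N\ge3)=o(\sqrt\omega)$. Both coefficients are positive and finite.}

\medskip
To prove this, we divide the samples according to whether $\Delta_{\min}$ exceeds $K\sqrt\omega$. We let $\omega\to0$ first and $K\to\infty$ afterwards.

\subsection{Samples without a narrow crossing}

Put $q=1-w_1$. Then $\mathcal N-1\le Nq/(1-r)$. The mean survival probability is $\sum_jw_j^2\ge1-2q$, so that $E_{\rm sat}-E_0(0)\le4\|H_0\|q$. These samples are therefore negligible once we show
\begin{equation}
\EE\bigl[(1+|\bx|)\,q\,;\ \Delta_{\min}\ge K\sqrt\omega\bigr]\le C\sqrt\omega/K .
\label{wide}
\end{equation}

Let $P$ be the projector on $\varphi_0(t)$. Let $R$ be the inverse of $H-\varrho E_0$ on the orthogonal complement, extended by zero. We apply Lemma 1 to Kato's generator $\tilde H_s=sH+\ii[\dot P,P]$ \cite{Kato}, with $\psi_s\propto\varphi_0(t)$ and with $F_s$ the Floquet operator of $s\bx$. We may take $a=\int_0^T\Delta\,\dd t$ and $b=C|\bx|/\omega$.

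The operator $X=R\dot PP+P\dot PR$ solves $[H,X]=[\dot P,P]$. The usual integration by parts \cite{Kato,JRS} gives
\begin{align}
\|F_s-\tilde F_s\|&\le2\|X(0)\|+\int_0^T\bigl(\|\dot X\|+\|\dot P\|\|X\|\bigr)\dd t\nonumber\\
&\le C\omega|\bx|^2\Bigl(\Delta(0)^{-3}+\frac1T\int_0^T\Delta^{-3}\dd t\Bigr).
\label{kato}
\end{align}
By eq.~(\ref{scale}) and Lemma 1, the left-hand side of eq.~(\ref{wide}) is at most
\begin{equation}
C\omega\sup_{\theta\in I}\EE\Bigl[(1+|\bx|)^4\,\frac Ta\,\Delta(\theta)^{-3}\,;\ \Delta(\theta)\ge K\sqrt\omega/2\Bigr].
\end{equation}

By Jensen's inequality, $T/a$ is at most a constant times an average of $1/\Delta(\theta')$ over angles with $|\theta'-\theta|\ge\theta_A/2$. Given $M(\theta)$, such an $M(\theta')$ is Gaussian with covariance bounded below. The Vandermonde factor in the Lebesgue measure cancels the singularity $1/\Delta(\theta')$. So the conditional mean of $(1+|\bx|)^4T/a$ is bounded by a polynomial in $\|M(\theta)\|$. The remaining integral is at most $C\int_{K\sqrt\omega/2}^\infty x^{-3}\,x\,\dd x$, which proves eq.~(\ref{wide}).

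\subsection{Statistics of narrow crossings}

A gap below $K\sqrt\omega$ at an end of $I$ has probability $O(\omega)$. We thus need only interior minima of $\Delta$. Perturbation theory gives $\Delta'=Z_{11}-Z_{00}$ and
\begin{equation}
\Delta''=\frac{4Z_{01}^2}{\Delta}-\Delta+2\sum_{j\ge2}\Bigl(\frac{Z_{0j}^2}{E_j-E_0}-\frac{Z_{1j}^2}{E_j-E_1}\Bigr)\le\frac{4\|Z\|^2}{\Delta}.
\label{second}
\end{equation}
By the Kac-Rice formula \cite{AW}, the intensity of local minima in the variables $(\theta,M,Z)$ is $\delta(\Delta')\max(\Delta'',0)\,\dd\theta$ times the Gaussian measure. At a minimum, $v=|Z_{01}|$.

Write $M=M^\circ-\Delta|\varphi_0\rangle\langle\varphi_0|$. The factor $\Delta$ in the eigenvalue density cancels the $1/\Delta$ in eq.~(\ref{second}), so dominated convergence applies. On $\Delta<K\sqrt\omega$ the intensity becomes
\begin{equation}
\frac{2\kappa_N}{\pi}\,v^2e^{-v^2/2}\,\dd v\,\dd\Delta\,\dd\theta
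\end{equation}
times the law of the remaining variables. The error is $o(\sqrt\omega)$ in total variation, also after weighting by $1+|\bx|$. In terms of the Landau-Zener variable $y=(\Delta/2)\sqrt{\varrho/(v|\dot\theta|)}>0$, the intensity is
\begin{equation}
2\sqrt\omega\,\mu(\theta)\,\dd\theta\,\dd y\,\dd\nu(M^\circ,Z).
\label{intensity}
\end{equation}
Here we used $|\dot\theta|/\varrho=\omega\sqrt{A^2-\tan^2\theta}\,\cos^3\theta$ and $\int_0^\infty v^{5/2}e^{-v^2/2}\dd v=2^{3/4}\Gamma(7/4)$.

Degenerate matrices have codimension two, and $Z$ has a density. Hence, $\nu$-almost surely, the only degeneracy of $M^\circ\cos\alpha+Z\sin\alpha$ for $|\alpha|<\pi$ is the transversal crossing of the two lowest levels at $\alpha=0$. For such data and small $\omega$, the minimum under consideration is the unique global one. By dominated convergence again, eq.~(\ref{intensity}) gives the distribution of the samples with $\Delta_{\min}<K\sqrt\omega$, up to $o(\sqrt\omega)$.

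\subsection{Interference of the Landau-Zener transitions}

Fix such data, with the crossing at $\theta_*\ne0,\pm\theta_A$, and let $\omega\to0$. The crossing is passed twice per period. Outside the window $|\theta-\theta_*|\le L\sqrt\omega$ we have $\Delta\ge c|\theta-\theta_*|$, and the other gaps are bounded below. The integration by parts used in eq.~(\ref{kato}) then shows that every level evolves adiabatically there, with error $O(L^{-2})+o(1)$.

Inside the window, the plane of the two lowest levels decouples from the rest up to $o(1)$. In the time variable $\sqrt\omega\,t$, the traceless part of the generator on this plane converges to the Landau-Zener Hamiltonian with transition probability $p=e^{-\pi y^2}$ \cite{LZ}. We now let $L\to\infty$. In the basis $\varphi_k(0)$, and up to conjugation by a diagonal unitary matrix, we obtain
\begin{align}
F&=F_2\oplus{\rm diag}\bigl(e^{-\ii\Theta_k}\bigr)_{k\ge2}+o(1),\qquad \Theta_k=\int_0^T\varrho E_k\,\dd t,\label{block}\\
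F_2&=e^{-\ii\Theta_0}
\begin{pmatrix}1&0\\0&e^{-\ii\Phi_2}\end{pmatrix}S'
\begin{pmatrix}1&0\\0&e^{-\ii\Phi_1}\end{pmatrix}S .
\end{align}
The scattering matrices $S$ and $S'$ are continuous in $y$, with $|S_{01}|^2=|S'_{01}|^2=p$. The phases $\Phi_1$ and $\Phi_2$ are the integrals of $\varrho\Delta$ between the two passages and over the rest of the period.

We claim that these two phases become independent and uniform. The quantities $\omega\Phi_1$ and $\omega\Phi_2$ have positive limits, which belong to the two parts $\theta>\theta_*$ and $\theta<\theta_*$ of the cycle. Keep $(M^\circ,Z)$ fixed and vary $\theta_*$. The ratio of the two parts is analytic in $\theta_*$, because the gap is analytic up to the crossing from either side. It tends to $0$ and to $\infty$ at the two ends of $I$. It is therefore irrational for almost every $\theta_*$.

The measure (\ref{intensity}) has a density along the rays $\bx\to s\bx$, and along a ray the phases are exactly $s\Phi_1$ and $s\Phi_2$. For integers $(m,n)\ne(0,0)$, irrationality gives $|m\Phi_1+n\Phi_2|\to\infty$. The Riemann-Lebesgue lemma in $s$ proves the claim, and also the independence from the other variables.

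Next we check that the error in eq.~(\ref{block}) is not amplified by a resonance. On a short interval of $s$ we may freeze $S$ and $S'$, with an arbitrarily small error. The eigenphases of $F_2$ then have speeds in $[\Theta_0,\Theta_1]$. Relative to $s\Theta_k$ with $k\ge2$, they move monotonically with speed between $c/\omega$ and $C/\omega$. So the spectra of the two blocks come within $\beta$ of each other only on a fraction $O(\beta)$ of the interval. The two eigenvalues of $F_2$ are almost surely distinct in the limit, because its off-diagonal element is nonzero. Hence $F$ and $F_2$ give the same limiting distribution of $\mathcal N$ and $E_{\rm sat}$.

Multiplying the matrices gives $|(F_2)_{01}|^2=4p(1-p)\sin^2\xi=u$, with $\xi=\Phi_1/2+{\rm const}$. After normalizing the determinant to one, the diagonal elements are $\sqrt{1-u}\,e^{\pm\ii\zeta}$, where $\zeta-\Phi_2/2$ does not depend on $\Phi_2$. Thus $\xi$ and $\zeta$ are independent and uniform modulo $\pi$. The matrix is a rotation whose axis $n$ satisfies $1-n_z^2=\Xi$, and $w_{1,2}=(1\pm|n_z|)/2$. In the limit, therefore,
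\begin{equation}
E_{\rm sat}-E_0(0)=2w_1w_2\,\Delta(0)=\tfrac12\Xi\,\Delta(0),\qquad
\mathcal N=1+\mathbf 1\{\Xi\ge4r(1-r)\}.
\end{equation}
The mean of $\Xi$ over $\zeta$ is $\sqrt u$, so the mean of $\Xi/2$ over both angles is $(2/\pi)\sqrt{p(1-p)}$. By Markov's inequality this also shows $c_r<\infty$. Integration against eq.~(\ref{intensity}), together with eq.~(\ref{wide}) and $K\to\infty$, proves Theorem 1. \hfill Q.E.D.

\section{Threshold for a Single Relevant Floquet Eigenstate}

\subsection{Result for large $N$}

From now on, constants do not depend on $N$ or $\omega$.

\medskip\noindent
\textbf{Theorem 2.} \textit{Fix $\delta>0$.}

\textit{(a) Let $0<\epsilon<\delta/2$. For large $N$ and any $\omega\le N^{-2/3-\delta}$, the following hold with probability at least $1-N^{-\delta/2+\epsilon}$:}
\begin{gather}
\mathcal N(t_0)=1\ \text{ for all }t_0,\qquad
\inf_{t\ge0}|\langle\varphi_0(t)|\psi(t)\rangle|^2\ge1-N^{-\epsilon},\\
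\sup_{n\ge0}\,\langle\psi(nT)|H_0|\psi(nT)\rangle-E_0(0)\le N^{-1/6-\delta+\epsilon}.
\end{gather}

\textit{(b) For any $\omega\ge N^{-2/3+\delta}$, the following hold with probability tending to one:}
\begin{equation}
\mathcal N(t_0)\ge2\ \text{ for some }t_0,\qquad
\min_{0\le t\le T/4}|\langle\varphi_0(t)|\psi(t)\rangle|^2\le\tfrac12+o(1).
\end{equation}
\textit{The last inequality holds for every initial state.}

\medskip
The level spacing at the edge is $\eta=N^{-1/6}$. In case (a), the energy absorbed after any number of periods is thus a vanishing fraction of one spacing. We shall also see that $\kappa_N=N^{1/3+o(1)}$. The failure probability in (a) therefore has the same form, $N^{1/3}\sqrt\omega$, as the exact law (\ref{lawN}).

We write $X\prec Y$ if $\PP(X>N^{\epsilon'}Y)\le N^{-D}$ for all $\epsilon',D>0$ and large $N$. Two groups of known facts about the GOE are used.

(F1) Rigidity and the local semicircle law \cite{EYY} give $|E_j+2\sqrt N|\prec(j+1)^{2/3}\eta$. For ${\rm Im}\,z=\eta$ and $|z+2\sqrt N|\le\sqrt N$, they also give
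\begin{equation}
\bigl|\Tr(M-z)^{-1}-\sqrt N\bigr|\prec N^{1/4}|z+2\sqrt N|^{1/2}.
\label{local}
\end{equation}
A union bound over a fine grid makes both estimates uniform in $\theta$.

(F2) The numbers $e_j=(E_j+2\sqrt N)/\eta$ for $j=0,1,2$ converge jointly in law to almost surely distinct limits \cite{RRV}. The mean counting function differs from the semicircle one by $O(1)$ \cite{TTK}, so $\EE\#\{j:e_j\le x\}\le C(1+x)^{3/2}$ for $x\ge0$. Hence $\EE\sum_j(1+|e_j|)^{-2}\le C$. It follows that $\Delta/\eta$ and $\eta^2\sum_{j\ge2}(E_j-E_1)^{-2}$ are bounded in probability.

\subsection{The narrowest avoided crossing}

Level repulsion at the edge has been estimated in refs.~\citen{BEY} and \citen{LS}. We need a two-sided version for the conditional probability $\pi(x)=\PP(\Delta<x\,|\,\mathcal E)$.

\medskip\noindent
\textbf{Lemma 2.} \textit{Uniformly in $x>0$, $\PP(\Delta<x)\le N^{1/3+o(1)}x^2$. There is a set $\mathcal G$ of values of $\mathcal E$, with $\PP(\mathcal G)\to1$, on which}
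\begin{equation}
E_2-E_1\ge N^{-o(1)}\eta,\quad \pi(x)\ge N^{-o(1)}\min(1,x/\eta)^2,\quad \pi(\eta\ln N)=1-o(1).
\end{equation}
\textit{In particular, $\kappa_N=N^{1/3+o(1)}$.}

\medskip\noindent\textit{Proof.}
The function (\ref{f}) is concave. With $\Lambda=\max(1/\eta,-f'(\eta))$, we have $f'\ge-\Lambda$ on $[0,1/\Lambda]$. For $x\le1/(2\Lambda)$, the interval $[1/(2\Lambda),1/\Lambda]$ contributes at least $3e^{f(x)-1}/(8\Lambda^2)$ to $\mathcal Z$. Hence $\pi(x)\le4\Lambda^2x^2$ for all $x$.

Take $z=-2\sqrt N-N^{\epsilon'}\eta+\ii\eta$. By rigidity, $(E_j-E_1+\eta)^{-1}\ge{\rm Re}\,(E_j-z)^{-1}$ for $j\ge2$ with overwhelming probability. Then
\begin{equation}
-f'(\eta)\le\tfrac12(\eta-E_1)-{\rm Re}\,\Tr(M-z)^{-1}+2/\eta .
\end{equation}
The terms of order $\sqrt N$ cancel by (F1), and $\Lambda\prec1/\eta$. Since always $\Lambda\le1/\eta+|E_1|+1$, we get $\EE\Lambda^2\le N^{1/3+o(1)}$. This is the upper bound.

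For the lower bound, put $B=\frac12+\sum_{j\ge2}(E_j-E_1)^{-2}$, so that $f''\ge-B$. Put $L=\eta\ln\ln N$. Let $\mathcal G$ be the event that $B\le\eta^{-2}\ln\ln N$ and $\pi(L)\ge1-\epsilon_N$. By (F2), $\PP(\mathcal G)\to1$ if $\epsilon_N\to0$ slowly enough.

On $\mathcal G$ we have $f'(0)\le2LB$. Otherwise $f$ would increase on $[0,2L]$, which would give $\pi(L)\le\pi(2L)/4\le1/4$. Rescaling the integration variable now yields $\pi(x)\ge(x/L)^2e^{-2L^2B}\pi(L)$ for $x\le L$. Here $L^2B\le(\ln\ln N)^3$, so the exponential is $N^{-o(1)}$. \hfill Q.E.D.

\medskip
The next lemma shows that $\Delta_{\min}=N^{-1/3+o(1)}$, far below the typical gap $\eta$.

\medskip\noindent
\textbf{Lemma 3.} \textit{(a) For $g\le1$, $\PP(\Delta_{\min}<g)\le N^{1/3+o(1)}g$.}

\textit{(b) Let $g=N^{-1/3+c}$ with $0<c<1/6$. With probability tending to one, there is $\theta_*\in J=[\theta_A/3,2\theta_A/3]$ at which $\Delta<g$, $\mathcal E\in\mathcal G$, and $v\ge1/\ln N$.}

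\medskip\noindent\textit{Proof.}
(a) If $\Delta_{\min}<g$, then either $\Delta(0)<2g$ or $\int_I|\Delta'|\mathbf 1\{\Delta<2g\}\dd\theta\ge g$. The derivative $\Delta'$ is a Gaussian of variance $4$, independent of $M(\theta)$. So the probability is at most $(1+C/g)\PP(\Delta<2g)$, and Lemma 2 applies.

(b) We use the second moment of the weight
\begin{equation}
W_x(M)=\mathbf 1\{\mathcal E\in\mathcal G\}\,\mathbf 1\{\Delta<x\}/\pi(x),\qquad \EE W_x=\PP(\mathcal G).
\end{equation}
Let $\hat M=M\cos\alpha+Z\sin\alpha$ be the matrix at angular distance $\alpha>0$, and suppose $g\le x\le\sin\alpha/\ln^2N$. Change the lowest eigenvalue of $M$ by at most $x$. In the conditional law of $\hat M$ this shifts a single Gaussian coordinate, by at most $1/\ln^2N$ standard deviations. The likelihood ratio is $1+o(1)$ within $\ln N$ standard deviations, and the remaining event has probability $o(1/N)$.

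Given $\mathcal E\in\mathcal G$ and the eigenvectors, both $W_g$ and $W_x$ define probability distributions of $\Delta$ on $[0,x]$. For any function $0\le\Psi\le N$ we therefore have
\begin{equation}
\EE[W_g(M)\Psi(\hat M)]\le(1+o(1))\,\EE[W_x(M)\Psi(\hat M)]+o(1).
\end{equation}
The pair $(M,\hat M)$ is exchangeable, and $W_g,W_x\le N$ by Lemma 2. Applying the inequality to each matrix in turn gives
\begin{equation}
\EE[W_g(M)W_g(\hat M)]\le(1+o(1))\sup W_x+o(1),\qquad x=\max(g,\sin\alpha/\ln^2N).
\end{equation}
When $x=g$ this is trivial.

For $\alpha\ge\eta\ln^4N$, the right-hand side is $1+o(1)$. For smaller $\alpha$, it is at most $N^{o(1)}\eta^2/\max(g,\alpha)^2$, whose integral over $\alpha$ is at most $N^{o(1)}\eta^2/g\to0$. Thus $\int_JW_g(M(\theta))\dd\theta$ tends to $|J|$ in mean square. The part of this integral with $v<1/\ln N$ has mean $o(1)$, because $v$ is independent of $M$. The rest is positive with probability tending to one. \hfill Q.E.D.

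\subsection{Smoothness of the lowest levels}

Although $\|Z\|$ is of order $\sqrt N$, the lowest levels vary as if it were of order one. Put $z=-2\sqrt N+\ii\eta$ and $G(\theta)=(M(\theta)-z)^{-1}$.

\medskip\noindent
\textbf{Lemma 4.} \textit{For each $k$, $\sup_\theta\|\partial_\theta^kG\|\prec\eta^{-k-1}$. Moreover,}
\begin{equation}
\|\partial_\theta^k(M(\theta)-z')^{-1}\|\prec\gamma^{-k-1}
\label{res}
\end{equation}
\textit{simultaneously for all $\theta$, $\theta_0$, $0<\gamma\le\eta$, and $z'$ such that $|z'-E_0(\theta_0)|=\gamma/2$ and $\|(M(\theta)-z')^{-1}\|\le8/\gamma$.}

\medskip\noindent\textit{Proof.}
We use the Hermite expansion, as in the theory of noise sensitivity \cite{Chatterjee}. The Ornstein-Uhlenbeck generator $\mathcal L\Psi=\EE[\partial_\theta^2\Psi(M(\theta))\,|\,M]$ equals $-n$ on Hermite polynomials of degree $n$. From $\EE[ZGZ]=\Tr G+G$ we find
\begin{equation}
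\mathcal LG=\sigma G^2+2G^3+G,\qquad \sigma=2\Tr G+z .
\label{OU}
\end{equation}
By eq.~(\ref{local}), $|\sigma|\prec\eta^{-1}$ and $\|G\|_{\rm HS}^2={\rm Im}\,\Tr G/\eta\prec\eta^{-2}$.

Assign weight $1$ to $\sigma$ and weight $3$ to $z$. Assign weight $a$ to $G^a$ for $a\ge1$ and to $\Tr G^a$ for $a\ge2$. We always replace $\Tr G$ by $(\sigma-z)/2$. A product of such scalars and one matrix $G^a$, of total weight $m$, has Hilbert-Schmidt norm $\prec\eta^{-m}$.

Equation (\ref{OU}), its $z$-derivatives, and their traces show that $\mathcal L$ raises the weight of each factor by at most two. The same holds for the cross terms of the product rule, because
\begin{equation}
\EE[(\partial_\theta\Tr G^a)\,\partial_\theta G^b\,|\,M]=2ab\,G^{a+b+2}.
\end{equation}
So $\mathcal L^mG$ is a sum of terms of weight at most $2m+1$. These are also bounded deterministically by a power of $N$. Hence $\EE\|\mathcal L^mG\|_{\rm HS}^2\le N^{o(1)}\eta^{-4m-2}$.

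Let $a_n$ be the mean squared norm of the degree-$n$ part of $G$. Then $\EE\,\Tr G(\theta)^\dagger G(0)=\sum_na_n\cos^n\theta$. The derivative of order $4m$ of $\cos^n\theta$ at zero is the moment of order $4m$ of a sum of $n$ random signs, which is at most $C_mn^{2m}$. Therefore
\begin{equation}
\EE\|\partial_\theta^{2m}G\|_{\rm HS}^2\le C_m\EE\|\mathcal L^mG\|_{\rm HS}^2\le N^{o(1)}\eta^{-4m-2}.
\end{equation}
With probability at least $1-N^{-D}$, it follows that
\begin{equation}
\sup_\theta\|\partial_\theta^{2m-1}G\|\le\int_0^{2\pi}\|\partial_\theta^{2m}G\|\dd\theta\le N^D\eta^{-2m-1}.
\end{equation}
We interpolate with $\|G\|\le1/\eta$ by the Landau-Kolmogorov inequality. This gives $\sup\|\partial_\theta^kG\|\le C\eta^{-k-1}(N^D/\eta)^{k/(2m-1)}$. Since $m$ is arbitrary, the first claim follows.

For the second claim, note that $\eta/2\le|z'-z|\prec\eta$, and put
\begin{equation}
Y=[1-(z'-z)G]^{-1}=1+(z'-z)(M-z')^{-1}.
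\end{equation}
Then $\|Y\|\prec\eta/\gamma$. Each term of $\partial_\theta^kY$ contains at most $k+1$ factors $Y$, together with factors $(z'-z)\partial_\theta^{k_i}G$ where $\sum k_i=k$. Thus $\|\partial_\theta^kY\|\prec\eta\gamma^{-k-1}$. Dividing by $z'-z$ gives eq.~(\ref{res}). \hfill Q.E.D.

\subsection{Localization below the threshold}

We prove Theorem 2(a). Put $g=N^{-1/3-\delta/2+\epsilon/2}$ and $\gamma(t)=\min(\Delta(\theta(t)),\eta)$. By Lemmas 2 and 3(a), outside an event of probability $N^{-\delta/2+\epsilon/2+o(1)}$ we have $\|H(t)\|\le C\sqrt N$, $\gamma(t)\ge g$, and $\gamma(0)\ge N^{-1/6-\delta/4}$. In particular,
\begin{equation}
\omega/\gamma(t)^2\le N^{-\epsilon},\qquad \omega/\gamma(0)^2\le N^{-1/3-\delta/2}.
\label{small}
\end{equation}

Integrate $(M-z')^{-1}$ over the circle of Lemma 4 against $1$, against $z'-E_0(\theta_0)$, and against $(z'-E_0(\theta))^{-1}$. Up to constants, this gives $P$, $(E_0(\theta)-E_0(\theta_0))P$, and the reduced resolvent of $M$. At $\theta=\theta_0$, eq.~(\ref{res}) bounds their $k$th derivatives successively by $\gamma^{-k}$, $\gamma^{1-k}$, and $\gamma^{-1-k}$. Using $\dot\varphi_0=\dot P\varphi_0$ and the chain rule, we get
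\begin{equation}
\|\partial_t^k\varphi_0\|\prec(\omega/\gamma)^k,\qquad
\|\partial_t^kR\|\prec\gamma^{-1}(\omega/\gamma)^k ,
\label{deriv}
\end{equation}
with $P$ and $R$ as in \S3.2.

We now make a higher-order adiabatic expansion \cite{Nenciu}, in a form which is local in time and hence periodic. Let $\chi_0=\varphi_0$ and
\begin{equation}
\varepsilon_j=-\ii\langle\varphi_0|\dot\chi_j\rangle,\qquad
\chi_{j+1}=R\Bigl(\ii\dot\chi_j+\sum_{k=0}^j\varepsilon_k\chi_{j-k}\Bigr).
\end{equation}
The vector in parentheses is orthogonal to $\varphi_0$. Induction from eq.~(\ref{deriv}) gives
\begin{equation}
\|\partial_t^k\chi_j\|\prec(\omega/\gamma^2)^j(\omega/\gamma)^k,\qquad
|\partial_t^k\varepsilon_j|\prec(\omega/\gamma^2)^j(\omega/\gamma)^{k+1}.
\end{equation}
Put $\chi=\sum_{j\le m}s^{-j}\chi_j$ and $\varepsilon=\sum_{j\le m}s^{-j}\varepsilon_j$. The residual is
\begin{equation}
\rho=\ii\dot\chi-s(H-\varrho E_0)\chi+\varepsilon\chi
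=\ii s^{-m}\dot\chi_m+\sum_{\substack{j,k\le m\\ j+k\ge m}}s^{-j-k}\varepsilon_k\chi_j .
\end{equation}
Both $\rho$ and $\partial_s\rho$ have norm $\prec(\omega/g)N^{-\epsilon m}$.

Let $\rho_\perp$ be the part of $\rho$ orthogonal to $\chi$, and define
\begin{equation}
\tilde H_s=sH+\bigl(|\rho_\perp\rangle\langle\chi|+|\chi\rangle\langle\rho_\perp|\bigr)/\|\chi\|^2 .
\end{equation}
Then $\ii\dot\chi-\tilde H_s\chi$ is parallel to $\chi$. So a scalar multiple $\psi_s(t)$ of $\chi(t)$ is an exact Floquet solution of $\tilde H_s$.

We check the hypotheses of Lemma 1. We have $\partial_s\tilde H_s=H+o(g)$ and $\langle\psi_s|H-\varrho E_0|\psi_s\rangle\prec\omega^2/\gamma^3=o(g)$. A unit vector $u\perp\psi_s$ has overlap $o(1)$ with $\varphi_0$, so $\langle u|H-\varrho E_0|u\rangle\ge(1-o(1))g$. Thus we may take
\begin{equation}
a=cgT,\qquad b=C\sqrt N\,T,\qquad \ell\prec N^{-\epsilon m}/g .
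\end{equation}
For $m$ large, Lemma 1 makes $\int_1^2q_s\dd s$ smaller than any prescribed power of $N$.

The vector $\chi$ built from $(\bx,s)$ equals the one built from $(s\bx,1)$. If $s\bx$ satisfies the above bounds on the gap, the norm, and the derivatives, then so does $\bx$, up to constant factors. We may therefore apply eq.~(\ref{scale}) to $q_1$ times the indicator of these bounds. By Markov's inequality, outside a further event of probability $N^{-D}$, the true operator $F$ has an eigenvector $u$ within $N^{-D}$ of $\psi_1(0)$. Here $D$ is as large as we wish.

During one period, $U(t,0)u$ stays within $N^{-D}+\ell$ of $\psi_1(t)$. It is periodic up to a phase. So for all $t$, its distance from the line of $\varphi_0(t)$ is $\prec\omega/\gamma(t)^2+N^{-D}$. This gives $\mathcal N(t_0)=1$ for every $t_0$.

By unitarity, $\psi(t)$ keeps its initial distance from the line of $U(t,0)u$. Equation (\ref{small}) then gives the overlap bound. At the times $nT$, it bounds the excess energy by $\sqrt N\,(N^{-1/3-\delta/2})^2=N^{-1/6-\delta}$, up to an arbitrarily small power of $N$. \hfill Q.E.D.

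\subsection{Failure of localization in the ground level above the threshold}

We prove Theorem 2(b), and may assume $\delta\le1/3$. Put $g=N^{-1/3+\delta/8}$ and $h=N^{-1/3+\delta/4}$. Take $\theta_*$ from Lemma 3(b), and let $E_*=E_0(\theta_*)$. Let $\gamma=\min(E_2-E_1,\eta)$ at $\theta_*$, so that $\gamma\ge N^{-o(1)}\eta$.

On the circle $|z'-E_*|=\gamma/2$, the resolvent of $M(\theta_*)$ has norm at most $4/\gamma$. By eq.~(\ref{res}) with $k=1$ and continuity, the norm stays below $8/\gamma$ for $|\theta-\theta_*|\le h$. Let $Q(\theta)$ be the projector on the two lowest levels, and let $B(\theta)=Q(M-E_*)Q$. In this window, contour integration gives
\begin{equation}
\|Q'\|\prec1/\eta,\qquad \|B'\|\prec1,\qquad \|B''\|\prec1/\eta .
\end{equation}

At $\theta_*$ we have $\|B\|\le g$ and $B'=QZQ+Q'B+BQ'$. Hence
\begin{equation}
\|B(\theta_*\pm h)\mp h\,(QZQ)(\theta_*)\|\prec g+h^2/\eta .
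\end{equation}
The right-hand side is smaller than $h$ by a power of $N$. The two eigenvalues of $QZQ$ on the range of $Q$ differ by $2v\ge2/\ln N$. So the ground states $\varphi_\pm=\varphi_0(\theta_*\pm h)$ are close to the two different eigenvectors of $QZQ$, and $\langle\varphi_+|\varphi_-\rangle=o(1)$.

Let $t_\pm\in[0,T/4]$ be the times at which $\theta=\theta_*\pm h$. Then $t_+-t_-\le Ch/\omega$. The trial state $\exp(-\ii E_*\int\varrho\,\dd t)\,Q(\theta(t))\varphi_-$ solves the Schr\"odinger equation up to a residual of norm at most $\|\dot Q\|+\varrho\|B\|$. The time integral of this residual is $\prec h/\eta+h^2/\omega$, which is smaller than a negative power of $N$. Thus $U(t_+,t_-)\varphi_-$ equals $\varphi_-$ up to a phase and an error $o(1)$.

Consequently the continuous curve $\phi(t)=U(t,0)^\dagger\varphi_0(t)$ satisfies $\langle\phi(t_+)|\phi(t_-)\rangle=o(1)$. No unit vector has squared overlap above $\frac12+o(1)$ with both vectors, which is the second assertion. If $\mathcal N(t)=1$ for all $t$, each $\phi(t)$ has weight above $r>1/2$ on one eigenvector of $F$. By continuity it is always the same eigenvector, and this is a contradiction. \hfill Q.E.D.

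\section{Divergence of the Localization Length}

In the analogy to the Anderson localization, the sites are the adiabatic levels. Let $\Pi_K(t)$ be the projector on the $K$ lowest levels of $H(t)$.

\medskip\noindent
\textbf{Theorem 3.} \textit{Fix $\delta,\omega_0>0$. Let $N^{-1/3+\delta}\le\omega\le\omega_0$ and $K=\lfloor(\omega N^{1/3})^{1/7}\rfloor$. Then, as $N\to\infty$,}
\begin{equation}
\EE\Bigl\|\frac1T\int_0^TU(t,0)^\dagger\,\Pi_K(t)\,U(t,0)\,\dd t\Bigr\|\to0 .
\label{deloc}
\end{equation}

Since this is an operator norm, it applies to every initial state and to every period. The period-averaged occupation of the lowest $K$ levels vanishes. If this occupation is described by a profile $e^{-m/\Gamma}$ in the level index $m$, then $\Gamma\gg N^{1/21}$ at each fixed $\omega$.

\medskip\noindent\textit{Proof.}
Put $\Omega=\omega N^{1/3}\ge N^\delta$ and $L=\lceil\Omega^{3/10}\rceil$. Remove a small fixed fraction $\beta$ of the period around the turning points. This changes eq.~(\ref{deloc}) by at most $\beta$. Divide the rest into intervals of length comparable to $\omega^{-1/2}$, on which $|\dot\theta|\ge c_\beta\,\omega$.

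The squared Hilbert-Schmidt norm of the average of $U^\dagger\Pi_KU$ over one interval equals the average, over $t$ and $t'$ in that interval, of
\begin{equation}
\mathcal T=\|\Pi_K(t)U(t,t')\Pi_K(t')\|_{\rm HS}^2\le K .
\end{equation}
It suffices to show that the mean of this double average tends to zero.

Let $M=M(\theta(t))$ and $\hat M=M(\theta(t'))=M\cos\alpha+Z\sin\alpha$. At intermediate angles, $M(\theta)$ is a linear combination of $M$ and $\hat M$ with bounded coefficients. So $U(t,t')$ and $\mathcal T$ are functions of the pair $(M,\hat M)$.

Let $O$ be a Haar-distributed rotation of the span of the lowest $L$ eigenvectors of $M$. Then $M^O=OMO^{\rm T}$ is again a GOE matrix. By (F1),
\begin{equation}
\|M^O-M\|\prec L^{2/3}\eta,\qquad \|M^O-M\|_{\rm HS}\prec L^{7/6}\eta .
\end{equation}
Given $M$ and $O$, the Gaussian laws of $M^O\cos\alpha+Z\sin\alpha$ and of $\hat M$ differ in total variation by at most $C\|M^O-M\|_{\rm HS}/|\sin\alpha|$. Hence
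\begin{equation}
\EE\,\mathcal T(M,\hat M)\le\EE\,\mathcal T(M^O,\hat M)+N^{o(1)}K\min(1,L^{7/6}\eta/|\alpha|).
\end{equation}

Replacing $M$ by $M^O$ at fixed $\hat M$ changes $U(t,t')$ by at most $C\|M^O-M\|\omega^{-1/2}$. It changes $\Pi_K(t)$ into $O\Pi_K(t)O^{\rm T}$, whose mean over $O$ is $(K/L)\Pi_L(t)$. Therefore
\begin{equation}
\EE\,\mathcal T(M^O,\hat M)\le2K^2/L+N^{o(1)}KL^{4/3}\eta^2/\omega .
\end{equation}
In the double average, $\alpha$ ranges over an interval of length comparable to $\sqrt\omega$. Since $\eta^2/\omega=1/\Omega$, the result is at most
\begin{equation}
N^{o(1)}\Bigl(\frac{K^2}{L}+\frac{KL^{4/3}}{\Omega}+\frac{KL^{7/6}}{\sqrt\Omega}\Bigr)\le N^{o(1)}\,\Omega^{-1/140}\to0 .
\end{equation}
Finally we let $\beta\to0$. \hfill Q.E.D.

\section{Summary and Discussion}

In \S3 we obtained the exact low-frequency behavior of the mean saturated energy and of the mean number of relevant Floquet states. In this limit, the result proves the conclusion of ref.~\citen{MSS} that Landau-Zener transitions provide the local mechanism while interference limits the heating. It also corrects the frequency dependence. The factor $e^{-h/\omega}$ describes one crossing, but eq.~(\ref{intensity}) shows that small values of $h$ occur with density proportional to $h^{-1/2}$. The ensemble means therefore start as $\sqrt\omega$, and not as $\omega$, $\omega^a$ with $a>2$, or $e^{-h/\omega}$. They are carried by a fraction of order $\sqrt\omega$ of the samples, which a small set of samples can easily miss.

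In \S4 we found the dependence on the system size. The narrowest crossing above the ground level has the gap $N^{-1/3+o(1)}$. The square of this gap is the threshold frequency for permanent localization in the ground level. In \S5 we showed that above $N^{-1/3}$ the period-averaged localization length grows at least as a power of $\omega N^{1/3}$. A finite value of this length at fixed $\omega$ is thus a finite-size effect.

Several questions are not settled. Theorem 1 is an asymptotic law at fixed $N$, and we have not shown that its error is uniform in $N$. Theorem 2(b) gives $\mathcal N(t_0)\ge2$ for some starting phase, and Theorem 3 concerns an average over the cycle. Neither determines $E_{\rm sat}$ or $N_{\rm min}$ at the particular phase $t_0=0$ above the threshold. The nearly linear part of $N_{\rm min}$ seen at intermediate frequencies in ref.~\citen{MSS} is therefore neither derived nor excluded here. We do not expect the exponent $1/7$ to be optimal, and it remains open whether the system reaches infinite temperature as $N\to\infty$ at fixed $\omega$.

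\end{document}
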